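\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\un}[1]{\underline{#1}}
\DeclareMathOperator{\imm}{Imm}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{\%-Immanants, Temperley-Lieb Immanants,\\ and a Six-Term Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Ren, Shen, and Wang showed that a Temperley-Lieb immanant lies in the span of the \%-immanants exactly when its permutation avoids five patterns, and that two \%-immanants then suffice. We give a short proof of this theorem from the defining relations of the Temperley-Lieb algebra. Both directions rest on one six-term relation among the coefficients of the immanant. The proof needs no complementary minors, non-crossing matchings, colorings, or Kazhdan-Lusztig theory.
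\end{abstract}

\tableofcontents

\section{Introduction}

An immanant of the $n\times n$ matrix of variables $(x_{i,j})$ is a polynomial of the form
\[
\sum_{u\in\fkS_n} f(u)\,x_u,\qquad x_u=x_{1,u(1)}x_{2,u(2)}\cdots x_{n,u(n)},
\]
with $f:\fkS_n\to\C$. The choice $f=\sgn$ gives the determinant.

Two families of immanants appear in this paper. The Temperley-Lieb immanants $\imm_w$ of Rhoades and Skandera \cite{RS}, one for each $321$-avoiding permutation $w$, are defined by expanding products in the Temperley-Lieb algebra (Definition \ref{def:tl}). The \%-immanants, so named by Lu, Ren, Shen, and Wang \cite{LRSW}, are determinants in which two corners of the matrix have been set to zero.

\begin{definition}[\%-immanants]
A \textbf{skew shape} is a set $\lambda/\mu=\{(i,j):1\le i,j\le n,\ \mu_i<j\le\lambda_i\}$, where $\lambda$ and $\mu$ are non-increasing sequences of $n$ non-negative integers. A permutation $u\in\fkS_n$ \textbf{lies in} a skew shape $S$ if $S$ contains all the points $(i,u(i))$. Put $\chi_S(u)=1$ in that case and $\chi_S(u)=0$ otherwise. The \textbf{\%-immanant} of $S$ is
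\[
\imm^{\%}_S=\sum_{u\in\fkS_n}\chi_S(u)\sgn(u)\,x_u .
\]
\end{definition}

Chepuri and Sherman-Bennett \cite[Corollary 3.6]{CSB} proved that $\sgn(w)\imm_w$ is a single \%-immanant when $w$ avoids $1324$ and $2143$. Their argument applies to the larger family of Kazhdan-Lusztig immanants \cite{RS2}, and it uses smoothness of Schubert varieties and a theorem of Sj\"ostrand \cite{Sj}. Lu, Ren, Shen, and Wang then obtained the following classification (see also their earlier report \cite{REU}).

\begin{thm}[{\cite[Theorem 5.1]{LRSW}}]\label{thm:main}
For a $321$-avoiding permutation $w$, these three conditions are equivalent:
\begin{enumerate}
\item $\imm_w$ is a linear combination of \%-immanants;
\item $\sgn(w)\imm_w$ is a sum of at most two \%-immanants;
\item $w$ avoids $1324$, $24153$, $31524$, $231564$, and $312645$.
\end{enumerate}
\end{thm}

Theirs is the only earlier proof we know. It sorts the permutations avoiding $321$ and $1324$ into three families. For each family it identifies a non-crossing matching, and then solves for $\imm_w$ in terms of complementary minors by a sign-reversing involution on colorings. The theorem is read off from the resulting formulas for all the coefficients.

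Our proof uses instead the six-term relation among the coefficients that comes from $t_1t_2t_1=t_1$. This relation is known: it says that $\imm_w$ vanishes on matrices with three equal rows \cite[Proposition 3.14]{RS}, and in that form it is used in \cite[\S 4]{LRSW} for the case of a single \%-immanant. Our observation is that it makes the coefficient formulas unnecessary. To exclude a pattern, we apply the relation at most once, inside an occurrence of the pattern, with no information about the rest of $w$. For the converse, we show that the permutations which can have a nonzero coefficient form at most four double cosets. Up to sign, the coefficient is $1$ on three of them, and the relation gives $2$ on the fourth.

We keep several ideas from \cite{LRSW}: the notion of $1324$-adjacency and its use against the pattern $1324$, the four parameters of Section \ref{sec:one}, the block form in Lemma \ref{lem:form}, and the kind of shapes that appear in the answer. Everything we need about them is proved here. Apart from the definition of $\imm_w$, the only results we quote are standard facts about reduced words and the Bruhat order. We do not reprove the additional results of \cite{LRSW}, such as the general coefficient formulas.

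Section \ref{sec:prelim} establishes the basic properties of the coefficients. Section \ref{sec:percent} shows that the five patterns must be avoided. Section \ref{sec:one} introduces the double cosets and treats the case of one \%-immanant, and Section \ref{sec:two} treats the case of two and completes the proof. Lemmas are proved at the end of the section in which they are stated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations and Bruhat Order}

Write $[i,j]=\{i,i+1,\dots,j\}$, which is empty if $i>j$, and $[n]=[1,n]$. Permutations are composed as functions, and $s_i$ is the transposition of $i$ and $i+1$. The \textbf{entries} of $u$ are $u(1),\dots,u(n)$, and its \textbf{points} are the pairs $(i,u(i))$, with the row first. An \textbf{occurrence} of a pattern $\pi$ in $u$ is a subsequence of the entries in the same relative order as $\pi$. If there is none, $u$ \textbf{avoids} $\pi$. Transposing the points shows that $u$ avoids $\pi$ if and only if $u^{-1}$ avoids $\pi^{-1}$.

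A \textbf{word} for $u$ is a sequence $i_1\cdots i_r$ with $u=s_{i_1}\cdots s_{i_r}$. It is \textbf{reduced} if $r$ takes its least possible value $\ell(u)$. A \textbf{subword} is any subsequence, and a \textbf{factor} is a consecutive one. We use two classical facts about words.
\begin{enumerate}[label=(W\arabic*)]
\item (Tits; see \cite[Theorem 3.3.1]{BB}.) Any word for $u$ can be turned into any reduced word for $u$ by commutations $ij\to ji$ with $|i-j|\ge2$, braid moves $iji\to jij$ with $|i-j|=1$, and deletions of factors $ii$. In particular, all reduced words for $u$ use the same set of letters.
\item (Billey, Jockusch, and Stanley \cite[Theorem 2.1]{BJS}.) A permutation avoids $321$ if and only if none of its reduced words has a factor $iji$ with $|i-j|=1$.
\end{enumerate}
In the \textbf{Bruhat order}, $v\le u$ means that a reduced word for $u$ has a subword that is a reduced word for $v$. We use two of its standard properties \cite[\S\S 2.1--2.2]{BB}.
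\begin{enumerate}[label=(B\arabic*)]
\item \textbf{Sorting} a pair of entries, that is, exchanging two entries that appear in decreasing order, gives a strictly smaller permutation.
\item If $v\le u$, then $u$ has at most as many points as $v$ in any rectangle of the form $[1,i]\times[1,j]$ or $[i,n]\times[j,n]$.
\end{enumerate}

\subsection{The Temperley-Lieb Algebra}

The algebra $TL_n(2)$ is generated over $\C$ by $t_1,\dots,t_{n-1}$, subject to
\[
t_i^2=2t_i,\qquad t_it_jt_i=t_i\quad(|i-j|=1),\qquad t_it_j=t_jt_i\quad(|i-j|\ge2).
\]
It has a basis indexed by the $321$-avoiding permutations $w\in\fkS_n$, where $t_w=t_{i_1}\cdots t_{i_r}$ for any reduced word $i_1\cdots i_r$ for $w$. The assignment $s_i\mapsto t_i-1$ defines an algebra homomorphism $\theta:\C[\fkS_n]\to TL_n(2)$. See \cite[\S 3]{RS}.

\begin{definition}\label{def:tl}
Let $f_w(u)$ be the coefficient of $t_w$ in $\theta(u)$. The \textbf{Temperley-Lieb immanant} of $w$ is $\imm_w=\sum_u f_w(u)\,x_u$.
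\end{definition}

It is convenient to remove the signs. Put $e_i=-t_i$ and $e_w=\sgn(w)t_w$, and let $\phi$ be the homomorphism given by $\phi(u)=\sgn(u)\theta(u)$, so that $\phi(s_i)=1+e_i$. Then
\[
g_w(u):=\sgn(w)\sgn(u)f_w(u)
\]
is the coefficient of $e_w$ in $\phi(u)$. For a word $\ba=i_1\cdots i_r$, write $e_\ba=e_{i_1}\cdots e_{i_r}$. If $\ba$ is a word for $u$, then
\begin{equation}\label{eq:expand}
\phi(u)=(1+e_{i_1})\cdots(1+e_{i_r})=\sum_{\bb}e_\bb,
\end{equation}
where $\bb$ runs over the $2^r$ subwords of $\ba$.

Call a word \textbf{separated} if between any two occurrences of a letter $i$ there are both an $i-1$ and an $i+1$. The next lemma is standard; part (a) is essentially \cite[Lemma 1]{BW}.

\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}[(a)]
\item The separated words are exactly the reduced words of $321$-avoiding permutations.
\item Every nonempty word $\ba$ has a separated subword $\bb$, with the same last letter, such that $e_\ba$ is a scalar multiple of $e_\bb$.
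\end{enumerate}
\end{lemma}

The following properties of $g_w$ are all that later sections use.

\begin{lemma}\label{lem:g}
Let $w,u\in\fkS_n$, where $w$ avoids $321$.
\begin{enumerate}[(a)]
\item \textup{(Symmetry)} $g_w(u)=g_{w^{-1}}(u^{-1})$.
\item \textup{(Support)} $g_w(u)=0$ unless $u\ge w$.
\item \textup{(Normalization)} $g_w(w)=1$. More generally, $g_w(u)=1$ if $u$ has a word obtained from a reduced word for $w$ by inserting distinct letters that do not already occur in it.
\item \textup{(Invariance)} If $w(i)<w(i+1)$, then $g_w(us_i)=g_w(u)$. If $w^{-1}(i)<w^{-1}(i+1)$, then $g_w(s_iu)=g_w(u)$.
\item \textup{(Six-term relation)} Fix any three positions. For $\sigma\in\fkS_3$, let $u_\sigma$ be obtained from $u$ by rearranging the entries in these positions into the pattern $\sigma$. Then
\begin{equation}\label{eq:six}
g_w(u_{123})+g_w(u_{231})+g_w(u_{312})=g_w(u_{132})+g_w(u_{213})+g_w(u_{321}).
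\end{equation}
\end{enumerate}
\end{lemma}

\begin{remark}
Part (a) appears in \cite[\S 2]{LRSW}. Part (b) and the equality $g_w(w)=1$ are \cite[Proposition 3.7]{RS}. Through \cite{RS2}, part (d) corresponds to the familiar invariance of Kazhdan-Lusztig polynomials under descents \cite{KL}. We prove all five parts directly.
\end{remark}

\subsection{Proofs of Lemmas in Section 2}

\begin{proof}[Proof of Lemma \ref{lem:words}]
Suppose $\ba$ is not separated, and choose two equal letters $i$ that violate the condition and are as close together as possible. Between them there is no $i$, and one of $i\pm1$ is absent. The other, call it $j$, occurs there at most once, since two occurrences would be a closer violation. All remaining letters in between commute with $i$. So commutations bring the two letters $i$ into a factor $ii$ or $iji$, and by (W2), $\ba$ is not a reduced word of a $321$-avoiding permutation.

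Moreover, $e_i^2=-2e_i$ and $e_ie_je_i=e_i$. Hence deleting the first of the two letters $i$, together with the $j$ if there is one, changes $e_\ba$ only by a nonzero scalar. This step keeps the last letter of $\ba$, and repeating it proves (b).

Finally, a separated word has no factor $ii$ or $iji$, and it stays separated under commutations. By (W1) it is reduced, and every reduced word for the same permutation is separated. By (W2) that permutation avoids $321$. This completes (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:g}]
(a) Reversing products of generators is an anti-automorphism of $TL_n(2)$. It sends $\phi(u)$ to $\phi(u^{-1})$ and each $e_v$ to $e_{v^{-1}}$.

(b) By Lemma \ref{lem:words}, a term $e_\bb$ of \eqref{eq:expand} contributes to $g_w(u)$ only if $\bb$ contains a reduced word for $w$ as a subword. Now take $\ba$ reduced.

(c) Apply \eqref{eq:expand} to the enlarged word. As in (b), a contributing subword $\bb$ contains a reduced word for $w$. That word has length $\ell(w)$ and uses no inserted letter, so $\bb$ contains the whole original word. Then $\bb$ is separated, because the original word is separated and the inserted letters are not repeated. Thus $\bb$ is a reduced word of a $321$-avoiding permutation $v$, and $e_\bb=e_v$. Comparing lengths, $v=w$ exactly when $\bb$ contains no inserted letter.

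(d) By \eqref{eq:expand} and Lemma \ref{lem:words}, the element $\phi(us_i)-\phi(u)=\phi(u)e_i$ is a linear combination of basis elements $e_v$ for which $v$ has a reduced word ending in $i$. Each such $v$ has $v(i)>v(i+1)$, so $v\ne w$. The second statement follows by (a).

(e) The element
\[
\sum_{\sigma\in\fkS_3}\sgn(\sigma)\,\sigma=(1-s_1)(1-s_2)(1-s_1)-(1-s_1)
\]
is sent by $\phi$ to $-e_1e_2e_1+e_1=0$. The sum $\sum_\sigma\sgn(\sigma)u_\sigma$ is $u_{123}$ times a conjugate of this element, so it too is sent to $0$. Take the coefficient of $e_w$.
\end{proof}

\section{\%-Immanants and the Five Patterns}\label{sec:percent}

In this section we prove the implication $1\Rightarrow3$ of Theorem \ref{thm:main}. Comparing coefficients of $\sgn(u)x_u$ gives, for any scalars $c_S$,
\begin{equation}\label{eq:dict}
\sgn(w)\imm_w=\sum_S c_S\imm^{\%}_S\quad\Longleftrightarrow\quad g_w=\sum_S c_S\chi_S .
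\end{equation}

\begin{definition}[{\cite[\S 3]{LRSW}}]
Two permutations are \textbf{$1324$-adjacent} if one is obtained from the other by exchanging the two middle entries of an occurrence of $1324$.
\end{definition}

Call a function on $\fkS_n$ \textbf{$1324$-invariant} if it takes equal values on $1324$-adjacent permutations. The next statement is the easy half of \cite[Theorem 3.1]{LRSW}.

\begin{prop}\label{prop:inv}
If $\imm_w$ is a linear combination of \%-immanants, then $g_w$ is $1324$-invariant.
\end{prop}

\begin{proof}
If a skew shape $S=\lambda/\mu$ contains $(i,j)$ and $(i',j')$ with $i\le i'$ and $j\le j'$, then it contains $[i,i']\times[j,j']$, because $\lambda$ and $\mu$ are non-increasing. When the middle entries of an occurrence of $1324$ are exchanged, the two middle points move within the rectangle spanned by the two outer points. So every $\chi_S$ is $1324$-invariant, and \eqref{eq:dict} applies.
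\end{proof}

\begin{thm}\label{thm:nec}
Let $w$ avoid $321$. If $g_w$ is $1324$-invariant, then $w$ avoids $1324$, $24153$, $31524$, $231564$, and $312645$.
\end{thm}

\begin{proof}
Taking inverses preserves $1324$-adjacency, so $g_{w^{-1}}$ is also $1324$-invariant by Lemma \ref{lem:g}(a). Since $31524$ and $312645$ are the inverses of $24153$ and $231564$, it is enough to exclude the patterns $\pi=1324$, $24153$, and $231564$.

Suppose $w$ has an occurrence of $\pi$, and fix one. For a permutation $\sigma$ of the same size as $\pi$, rearrange the entries of this occurrence into the pattern $\sigma$, leaving the other entries of $w$ in place. Let $\val{\sigma}$ be the value of $g_w$ on the result. By Lemma \ref{lem:g}(b,c) and (B1), we have $\val{\pi}=1$, while $\val{\sigma}=0$ whenever $\sigma$ is obtained from $\pi$ by sorting one or more pairs in succession. The function $\sigma\mapsto\val{\sigma}$ is $1324$-invariant and satisfies the six-term relation.

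\textbf{Case 1: $\pi=1324$.} Here $1=\val{1324}=\val{1234}=0$, a contradiction.

\textbf{Case 2: $\pi=24153$.} The six-term relation in the underlined positions reads
\[
\val{2\un{13}5\un4}+\val{2\un{34}5\un1}+\val{2\un{41}5\un3}
=\val{2\un{14}5\un3}+\val{2\un{31}5\un4}+\val{2\un{43}5\un1}.
\]
The terms $\val{23451}$ and $\val{24351}$ cancel by $1324$-invariance. The permutations $21453$, $23154$, and $21354$ come from $\pi$ by sorting the pair $4,1$, the pair $4,3$, and both pairs in that order. What remains is $1=0$.

\textbf{Case 3: $\pi=231564$.} This time we use
\[
\val{2\un{14}36\un5}+\val{2\un{45}36\un1}+\val{2\un{51}36\un4}
=\val{2\un{15}36\un4}+\val{2\un{41}36\un5}+\val{2\un{54}36\un1}.
\]
By $1324$-invariance, we may exchange any two of the entries $3,4,5$ that stand between $2$ and $6$. So $\val{245361}$ and $\val{254361}$ cancel, and one exchange in each remaining term gives
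\[
\val{213465}+\val{231564}=\val{213564}+\val{231465}.
\]
The three permutations other than $\pi$ come from $\pi$ by sorting the pair $3,1$, the pair $5,4$, or both. Again $1=0$.
\end{proof}

\section{Temperley-Lieb Immanants as One \%-Immanant}\label{sec:one}

Throughout this section, $w\in\fkS_n$ avoids $321$ and $1324$. We cut the matrix into nine blocks and show that $g_w(u)$ depends only on the number of points of $u$ in each block.

\subsection{Blocks and Types}

Put
\[
a=w^{-1}(1)-1,\qquad b=w(1)-1,\qquad c=n-w(n),\qquad d=n-w^{-1}(n),
\]
and define the following intervals of rows and columns, some of which may be empty:
\begin{align*}
R_1&=[1,a], & R_2&=[a+1,n-d], & R_3&=[n-d+1,n],\\
C_1&=[1,b], & C_2&=[b+1,n-c], & C_3&=[n-c+1,n].
\end{align*}
Let $H$ be the skew shape obtained from $[n]^2$ by removing the corners $R_1\times C_1$ and $R_3\times C_3$.

\begin{lemma}\label{lem:blocks}
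The intervals $R_i$ partition $[n]$, and so do the intervals $C_j$. The permutation $w$ is increasing on each $R_i$, and $w^{-1}$ is increasing on each $C_j$. Moreover, $w$ lies in $H$.
\end{lemma}

For $u\in\fkS_n$, let $N(u)$ be the $3\times3$ matrix whose $(i,j)$ entry counts the points of $u$ in $R_i\times C_j$. Its row and column sums are the sizes of the intervals. So if $u$ lies in $H$, then
\begin{equation}\label{eq:table}
N(u)=\begin{pmatrix}0&a-A&A\\ b-B&m+A+B&c-A\\ B&d-B&0\end{pmatrix},
\qquad m=n-a-b-c-d,
\end{equation}
for some integers $0\le A\le\min(a,c)$ and $0\le B\le\min(b,d)$. We call $(A,B)$ the \textbf{type} of $u$.

\begin{prop}\label{prop:type}
If $u$ does not lie in $H$, then $g_w(u)=0$. If $u$ lies in $H$, then $g_w(u)$ depends only on the type of $u$.
\end{prop}

\begin{proof}
Since $w$ lies in $H$, so does every $u\ge w$, by (B2). The first claim now follows from Lemma \ref{lem:g}(b).

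By Lemmas \ref{lem:blocks} and \ref{lem:g}(d), the value $g_w(u)$ is unchanged when we permute positions within an $R_i$ or values within a $C_j$. Suppose $N(u)=N(u')$. By permuting positions in this way, we can arrange that $u(r)$ and $u'(r)$ belong to the same $C_j$ for every $r$. Permuting values then turns $u$ into $u'$.
\end{proof}

\subsection{The Case of a Single Type}

Consider the condition
\begin{equation}\label{eq:star}
1<w^{-1}(1)<w^{-1}(n)<n\qquad\text{and}\qquad 1<w(1)<w(n)<n.
\end{equation}
It says that the entries $w(1),1,n,w(n)$ appear in this order and form an occurrence of $2143$. The next theorem therefore includes the Temperley-Lieb case of \cite[Corollary 3.6]{CSB}.

\begin{thm}\label{thm:one}
If $w$ avoids $321$ and $1324$ and does not satisfy \eqref{eq:star}, then $\sgn(w)\imm_w=\imm^{\%}_H$.
\end{thm}

\begin{proof}
Since \eqref{eq:star} fails, we have $w(1)=1$, or $w(n)=n$, or $w^{-1}(1)>w^{-1}(n)$, or $w(1)>w(n)$. These give, respectively, $a=b=0$, or $c=d=0$, or $R_2=\emptyset$, or $C_2=\emptyset$. By \eqref{eq:table}, the only possible type is then $(0,0)$, $(0,0)$, $(c,b)$, or $(a,d)$, respectively. So every permutation lying in $H$ has the same type as $w$. As $g_w(w)=1$, Proposition \ref{prop:type} gives $g_w=\chi_H$, and \eqref{eq:dict} applies.
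\end{proof}

\subsection{Proof of the Lemma in Section 4}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
The set $R_1$ consists of the positions to the left of the entry $1$, and $R_3$ of those to the right of the entry $n$. A position in both would give an occurrence of $321$, so the $R_i$ partition $[n]$. A decreasing pair of entries in $R_1$ would form $321$ with the entry $1$, and one in $R_3$ would form $321$ with the entry $n$. If $R_2$ is nonempty, its entries begin with $1$ and end with $n$, so a decreasing pair there would give $1324$. The claims about the $C_j$ follow by applying this to $w^{-1}$, which also avoids $321$ and $1324$.

Finally, monotonicity gives $w(i)\ge w(1)=b+1$ on $R_1$ and $w(i)\le w(n)=n-c$ on $R_3$. Hence $w$ lies in $H$.
\end{proof}

\section{Temperley-Lieb Immanants as Sums of Two \%-Immanants}\label{sec:two}

We keep the notation of Section \ref{sec:one} and turn to the permutations that satisfy \eqref{eq:star}.

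\subsection{The Case of Four Types}

Write $i..j$ for the sequence $i,i+1,\dots,j$, and use colons to separate such blocks of entries. The block form below is the first case of \cite[Proposition 5.2]{LRSW}.

\begin{lemma}\label{lem:form}
Suppose $w$ avoids $321$ and the five patterns of Theorem \ref{thm:main}, and satisfies \eqref{eq:star}. Then $w$ has type $(0,0)$, we have $m\ge0$, and
\begin{equation}\label{eq:form}
w=(b+1..k\;:\;1..b\;:\;k+1..l\;:\;n-c+1..n\;:\;l+1..n-c),
\end{equation}
where $k=a+b$ and $l=k+m=n-c-d$. Moreover, $\min(a,c)=\min(b,d)=1$.
\end{lemma}

Thus the only possible types are $(0,0)$, $(0,1)$, $(1,0)$, and $(1,1)$.

\begin{prop}\label{prop:values}
Let $w$ be as in Lemma \ref{lem:form}, and let $u$ lie in $H$. Then $g_w(u)=2$ if $u$ has type $(1,1)$, and $g_w(u)=1$ otherwise.
\end{prop}

\begin{proof}
By Proposition \ref{prop:type}, it is enough to treat one permutation of each type.

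\textbf{Type $(0,0)$.} Take $u=w$.

\textbf{Types $(0,1)$ and $(1,0)$.} By \eqref{eq:form}, we can write $w=pq=qp$, where $p$ permutes $[1,k]$ and $q$ permutes $[l+1,n]$. Reduced words for $p$ use only letters less than $k$, and those for $q$ use only letters greater than $l$. Concatenating them in either order gives a reduced word for $w$. Let $z=s_ks_{k+1}\cdots s_l$, which is a cycle on $[k,l+1]$ with $z(l+1)=k$. By Lemma \ref{lem:g}(c),
\[
g_w(pzq)=g_w(qz^{-1}p)=1.
\]
The interval $[k,l+1]$ is disjoint from $R_1$ and $R_3$. It meets $q(R_3)=[l+1,n-c]$ only in $l+1$, and it meets $p(R_1)=[b+1,k]$ only in $k$. So on $R_1\cup R_3$, each of our two permutations differs from $w$ in exactly one position:
\begin{align*}
pzq&:\quad n-d+1\mapsto l+1\mapsto k\mapsto b\in C_1,\\
qz^{-1}p&:\quad a\mapsto k\mapsto l+1\mapsto n-c+1\in C_3.
\end{align*}
Since $w$ maps $R_1\cup R_3$ into $C_2$, both permutations lie in $H$, and their types are $(0,1)$ and $(1,0)$.

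\textbf{Type $(1,1)$.} By \eqref{eq:table} and $m\ge0$, a permutation $u$ of this type has a point in each of $R_1\times C_3$, $R_2\times C_2$, and $R_3\times C_1$. Apply \eqref{eq:six} to the positions of three such points, so that $u=u_{321}$. The permutations $u_{123}$, $u_{132}$, and $u_{213}$ do not lie in $H$. The permutations $u_{231}$ and $u_{312}$ lie in $H$ and have types $(0,1)$ and $(1,0)$. Hence $g_w(u)=1+1=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The implication $2\Rightarrow1$ is immediate, and $1\Rightarrow3$ follows from Proposition \ref{prop:inv} and Theorem \ref{thm:nec}.

For $3\Rightarrow2$, Theorem \ref{thm:one} lets us assume \eqref{eq:star}, so that Lemma \ref{lem:form} applies. Form $H'$ by removing two more blocks from $H$:
\begin{itemize}
\item remove $R_1\times C_2$ if $a=1$, and otherwise (when $c=1$) remove $R_2\times C_3$;
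\item remove $R_2\times C_1$ if $b=1$, and otherwise (when $d=1$) remove $R_3\times C_2$.
\end{itemize}
Among the four blocks $R_i\times C_j$ missing from $H'$, those with $i+j\le3$ form a Young diagram in the upper-left corner, and the others form a rotated Young diagram in the lower-right corner. So $H'$ is a skew shape.

By \eqref{eq:table}, a permutation of type $(A,B)$ has $1-A$ and $1-B$ points in the two newly removed blocks. It therefore lies in $H'$ exactly when its type is $(1,1)$. Propositions \ref{prop:type} and \ref{prop:values} now give $g_w=\chi_H+\chi_{H'}$, and by \eqref{eq:dict},
\[
\sgn(w)\imm_w=\imm^{\%}_H+\imm^{\%}_{H'}.\qedhere
\]
\end{proof}

\begin{example}
For $w=2143$ we have $a=b=c=d=1$, and the result is
\[
\imm_{2143}=
\begin{vmatrix}0&x_{1,2}&x_{1,3}&x_{1,4}\\ x_{2,1}&x_{2,2}&x_{2,3}&x_{2,4}\\ x_{3,1}&x_{3,2}&x_{3,3}&x_{3,4}\\ x_{4,1}&x_{4,2}&x_{4,3}&0\end{vmatrix}
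+
\begin{vmatrix}0&0&0&x_{1,4}\\ 0&x_{2,2}&x_{2,3}&x_{2,4}\\ 0&x_{3,2}&x_{3,3}&x_{3,4}\\ x_{4,1}&x_{4,2}&x_{4,3}&0\end{vmatrix}.
\]
\end{example}

\subsection{Proof of the Lemma in Section 5}

\begin{proof}[Proof of Lemma \ref{lem:form}]
By \eqref{eq:star}, we have $a,b,c,d\ge1$, and the entries $w(1),1,n,w(n)$ form $2143$. If $w$ had a point $(i,w(i))$ in $R_1\times C_3$, then $w(1),w(i),1,n,w(n)$ would form $24153$. If it had one in $R_3\times C_1$, then $w(1),1,n,w(i),w(n)$ would form $31524$. So $w$ has type $(0,0)$, and the central entry of \eqref{eq:table} shows that $m\ge0$.

Read the entries of $w$ from left to right. By \eqref{eq:table} and the fact that $w$ increases on $R_2$, we see $a$ values from $C_2$, then $b$ from $C_1$, then $m$ from $C_2$, then $c$ from $C_3$, and then $d$ from $C_2$. The values in each $C_j$ appear in increasing order, by Lemma \ref{lem:blocks}. This gives \eqref{eq:form}.

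If $a,c\ge2$, then taking $2,1,0,2,1$ entries from the five blocks of \eqref{eq:form} gives $231564$. If $b,d\ge2$, then taking $1,2,0,1,2$ entries gives $312645$. Hence $\min(a,c)=\min(b,d)=1$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BJS} S. C. Billey, W. Jockusch, and R. P. Stanley, \emph{Some combinatorial properties of Schubert polynomials}, J. Algebraic Combin. \textbf{2} (1993), 345--374.

\bibitem{BW} S. C. Billey and G. S. Warrington, \emph{Kazhdan-Lusztig polynomials for $321$-hexagon-avoiding permutations}, J. Algebraic Combin. \textbf{13} (2001), 111--136.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{CSB} S. Chepuri and M. Sherman-Bennett, \emph{$1324$- and $2143$-avoiding Kazhdan-Lusztig immanants and $k$-positivity}, Canad. J. Math., published online 2021; arXiv:2002.07851.

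\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{REU} F. Lu, K. Ren, D. Shen, and S. Wang, \emph{\%-Immanants and Kazhdan-Lusztig immanants}, University of Minnesota REU report, August 2021.

\bibitem{LRSW} F. Lu, K. Ren, D. Shen, and S. Wang, \emph{\%-Immanants and Temperley-Lieb immanants}, arXiv:2303.17004, 2023.

\bibitem{RS} B. Rhoades and M. Skandera, \emph{Temperley-Lieb immanants}, Ann. Comb. \textbf{9} (2005), 451--494.

\bibitem{RS2} B. Rhoades and M. Skandera, \emph{Kazhdan-Lusztig immanants and products of matrix minors}, J. Algebra \textbf{304} (2006), 793--811.

\bibitem{Sj} J. Sj\"ostrand, \emph{Bruhat intervals as rooks on skew Ferrers boards}, J. Combin. Theory Ser. A \textbf{114} (2007), 1182--1198.

\end{thebibliography}

\end{document}
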